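\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bd}{\mathbf d}
\newcommand{\1}{\mathbf 1}
\newcommand{\tN}{\tilde N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\crea}{\varepsilon^+}
\newcommand{\anni}{\varepsilon^-}
\newcommand{\tr}{\operatorname{tr}}

\title{The lent particle method without Dirichlet forms:\\
densities for Poisson driven SDE's with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
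We prove a density criterion for stochastic differential equations with jumps whose coefficients are Lipschitz in the position, in the mean with respect to the intensity, and merely measurable in the jump parameter. The flow need not be differentiable or invertible, the rate of jump may depend on the position, and the jump space need not carry a Dirichlet form. The method is to lend a particle and to follow the tangent space of a law in place of a gradient. Under It\^o's Lipschitz conditions we also extend the formula of Bouleau and Denis for the Malliavin matrix. Two counterexamples show that the modulus of continuity and the exponent in the nondegeneracy condition are both optimal.
\end{abstract}

\section{Introduction}

For an equation driven by Brownian motion, the Lipschitz conditions which give existence and uniqueness also give a density as soon as the diffusion matrix is nondegenerate. This is a theorem of Bouleau and Hirsch \cite{BH}. For an equation with jumps,
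\begin{equation}\label{eq}
X_t=x_0+\int_0^t\!\!\int_U c(s,X_{s-},u)\,\tN(ds,du)+\int_0^t\sigma(s,X_{s-})\,dZ_s ,
\end{equation}
the calculus of \cite{BGJ} requires several derivatives. The closest analogue of the Bouleau--Hirsch theorem is due to Bouleau and Denis \cite{BD09,BD11}. Their lent particle method gives the Malliavin matrix
\begin{equation}\label{BD}
\Gamma[X_t]=K_t\int_0^t\!\!\int_U K_s^{-1}\gamma[c(s,X_{s-},\cdot)](u)\,(K_s^{-1})^*\,N(ds,du)\,K_t^*,
\end{equation}
where $K$ is the derivative of the flow, and $X_t$ has a density where this matrix is invertible. They assume that the coefficients are $C^1$ in $x$, that $\sup_{s,x}|D_xc|$ is square integrable for the intensity $\nu$, and that the linearized jumps are invertible. They also need a Dirichlet form on $U$ whose domain contains $c(s,x,\cdot)$ and which satisfies four hypotheses (H0)--(H3). The last three serve to prove the energy image density property. They have become superfluous since Eriksson-Bique and Murugan \cite{EM} established this property in general.

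Other methods relax some of the remaining assumptions. Position-dependent rates of jump are treated in dimension one by Fournier and Giet \cite{FG} and Fournier \cite{F}, and in any dimension by Bally and Cl\'ement \cite{BC}, for differentiable coefficients. H\"older coefficients are allowed in \cite{FP,DF}, at the price of a power-type lower bound on the small jumps of the kind used by Picard \cite{Pi}. The regularizing effect of the jump times is exploited in \cite{NS,Ku}.

Let us describe our approach on an example. Consider the Markov process on $\R^d$ with generator
\begin{equation}\label{gen}
\mathcal Lf(x)=\int_{\R^d}\big(f(x+z)-f(x)\big)\kappa(x,z)\,dz ,
\end{equation}
where $\kappa\ge0$ is a Borel function such that
\begin{equation}\label{kappa}
\int|z|\kappa(0,z)\,dz<\infty,\qquad \int|z|\,|\kappa(x,z)-\kappa(y,z)|\,dz\le L|x-y| .
\end{equation}
The flow is in general discontinuous, so \eqref{BD} has no meaning. However, every measure on $\R^d$ has a tangent space at almost every point, and by a theorem of De Philippis and Rindler \cite{DR} the measure is absolutely continuous exactly when this space is $\R^d$. Suppose that the total rate is everywhere infinite.
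\begin{enumerate}
\item We lend a particle, that is, we add a jump at a time $\alpha<t$. Given the past, the new position has a density, so every direction is tangent to its law.
\item Between $\alpha$ and $t$ the flow is close in the mean to a translation. We show that tangent directions then remain tangent, up to a mean square error of order $t-\alpha$.
\item We take the particle back. As there are jumps arbitrarily close to $t$, every direction is tangent to the law of $X_t$.
\end{enumerate}
The conclusion is that {\it under \eqref{kappa}, all the transition probabilities are absolutely continuous if and only if $\int\kappa(x,z)\,dz=\infty$ for every $x$.}

Our main result, Theorem \ref{main}, applies to \eqref{eq} whenever $\sigma$ is Lipschitz and $x\mapsto c(s,x,\cdot)$ is Lipschitz with values in $L^1(\nu)+L^2(\nu)$. This includes It\^o's condition and the $L^1$ condition of Graham \cite{G}. Let $P(s,x,u)$ be the orthogonal projection on the tangent space of the jump kernel at the jump $c(s,x,u)$. Then $X_t$ has a density for every $t>0$ if, for all $(s,x)$,
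\begin{equation}\label{ND}
\int_U|P(s,x,u)v|^2\,\nu(du)=\infty
\end{equation}
for every $v\ne0$ orthogonal to the Brownian directions. The condition holds in particular if the absolutely continuous part of the kernel has infinite mass. It also covers singular kernels, in the spirit of Yamazato's criterion for L\'evy processes \cite{Y}. Under It\^o's conditions, Theorem \ref{OCC} extends \eqref{BD} without differentiability, invertibility or (H0)--(H3), and gives a criterion for degenerate equations which needs no Dirichlet form.

The tangent space that we use is that of Bouchitt\'e, Champion and Jimenez \cite{BCJ} and of Alberti and Marchese \cite{AM16}. The idea of applying \cite{DR} to laws of random variables comes from \cite{EM}, and that of using a single late jump appears in \cite{F}. What we add is the transport of tangent spaces along a non-differentiable flow, and the counting argument which leads to \eqref{ND}.

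Section 2 contains the hypotheses and the two theorems, and Section 3 gives applications. In Section 4 we show that the exponent $2$ in \eqref{ND} cannot be lowered, and that no weaker modulus of continuity can replace the Lipschitz one.

\section{Notations, hypotheses and main results}

\subsection{The Poisson measure and the semimartingale}

We fix $T>0$. The Euclidean and Hilbert--Schmidt norms are both written $|\cdot|$, the transpose of $M$ is $M^*$, and $\lambda^d$ is Lebesgue measure. A random vector $F$ \emph{has a density on an event} $\Omega_0$ if $\PP(\Omega_0\cap\{F\in B\})=0$ whenever $\lambda^d(B)=0$.

Let $\nu$ be a $\sigma$-finite measure on a standard Borel space $U$, and $\nu_0$ an equivalent finite measure. Let $N$ be a Poisson measure on $]0,T]\times U$ with intensity $dt\times\nu$, and $\tN=N-dt\times\nu$. Let $Z$ be an $\R^n$-valued semimartingale independent of $N$. We work on the canonical product space. The completed $\sigma$-field generated by $N$ and $Z$ up to time $t$ is $\cA_t$, and stochastic calculus refers to the right-continuous version of this filtration. As in \cite{BD11} we assume that, for bounded predictable $\zeta$,
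\begin{equation}\label{Z}
\E\Big|\int_0^T\zeta_s\,dZ_s\Big|^2\le C_Z\,\E\int_0^T|\zeta_s|^2ds .
\end{equation}
We write $Z=(W,Z')$, where $W$ is a Brownian motion of dimension $n'\ge0$ independent of $Z'$. The choice $n'=0$ is always allowed. A drift is obtained by taking time as a coordinate of $Z'$.

The operators $\crea_{(\alpha,u)}$ and $\anni_{(\alpha,u)}$ add and remove the point $(\alpha,u)$. For $H\ge0$, Mecke's formula \cite{LP} reads
\begin{equation}\label{mecke}
\E\int H(\omega,\alpha,u)\,N(d\alpha,du)=\E\int H(\crea_{(\alpha,u)}\omega,\alpha,u)\,d\alpha\,\nu(du).
\end{equation}
In particular, a property which holds almost surely holds at $\crea_{(\alpha,u)}\omega$ for $\PP\times d\alpha\times\nu$-almost every $(\omega,\alpha,u)$.

\subsection{Tangent spaces of a measure}

A \emph{null sequence} is a sequence $(f_k)$ in $C^1(\R^d)$ such that $\|f_k\|_\infty\to0$ and $\sup_k\|\nabla f_k\|_\infty<\infty$. Let $\cT$ be the space of finite $\R^d$-valued measures $\tau$ such that $\int\nabla f_k\cdot d\tau\to0$ for every null sequence. A finite vector measure is a \emph{normal current} if its divergence is a finite measure. We use the following result.

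\medskip\noindent{\bf Theorem} \cite[Corollary 1.12]{DR}. {\it Let $\tau_1,\dots,\tau_d$ be normal currents and $\mu$ a finite positive measure with $\mu\ll|\tau_i|$ for all $i$. If the vectors $d\tau_i/d|\tau_i|$ span $\R^d$ $\mu$-a.e., then $\mu\ll\lambda^d$.}

\medskip
The next lemma is essentially known (see \cite{BCJ,AM16,AM23,AAB}). We prove it because we need its measurability statements.

\begin{Le}\label{tang}
For every finite measure $\mu$ on $\R^d$ there is a field of subspaces $V(\mu,x)$, unique $\mu$-a.e., such that for $\tau\in L^1(\mu;\R^d)$,
\[\tau\mu\in\cT\iff \tau(x)\in V(\mu,x)\quad\mu\mbox{-a.e.}\]
Let $\Pi(\mu,x)$ be the orthogonal projection on $V(\mu,x)^\perp$.
\begin{enumerate}
\item[a)] If $\mu'\ll\mu$, then $V(\mu',\cdot)=V(\mu,\cdot)$ $\mu'$-a.e.
\item[b)] $\Pi$ has a version which is Borel in $(\mu,x)$.
\item[c)] For $|w|\le1$ there are functions $f_k^w(\mu,x)$, Borel in $(\mu,x)$ and $C^1$ in $x$, such that $|f^w_k|\le1/k$, $|\nabla f_k^w|\le1$ and $\nabla f_k^w(\mu,\cdot)\to\Pi(\mu,\cdot)w$ $\mu$-a.e.
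\item[d)] The restriction of $\mu$ to $\{\Pi(\mu,\cdot)=0\}$ is its absolutely continuous part.
\end{enumerate}
\end{Le}

\begin{proof}
The space $\cT$ is closed in total variation, and it contains the normal currents by integration by parts. If $g\in C^1_c$ and $(f_k)$ is null, so is $(gf_k)$. Hence $\cT$ is stable under multiplication by $g$ and, by approximation, by bounded Borel functions. Take a dense sequence in $\{\tau\in L^1(\mu;\R^d):\tau\mu\in\cT\}$ and let $V(\mu,x)$ be the span of its values at $x$. The two stability properties give the stated equivalence, and a) follows. The part of an element of $\cT$ which is absolutely continuous with respect to $\mu$ is again in $\cT$, so that
\begin{equation}\label{dist}
\operatorname{dist}(\tau\mu,\cT)=\int|\Pi(\mu,x)\tau(x)|\,\mu(dx).
\end{equation}

Let $\cC$ be a countable $C^1$-dense subset of $\{f\in C_c^1:|\nabla f|\le1\}$. For a finite vector measure $\tau$ put
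\[q_j(\tau)=\sup_{f\in\cC}\Big(\int\nabla f\cdot d\tau-j\|f\|_\infty\Big)\ge0,\qquad q(\tau)=\inf_{j\ge1}q_j(\tau).\]
By homogeneity, $\int\nabla f\cdot d\tau\le j\|f\|_\infty+q_j(\tau)\|\nabla f\|_\infty$ on $C^1_c$. The Hahn--Banach theorem gives a vector measure $\tau'$ of mass at most $q_j(\tau)$ such that $\tau-\tau'$ is normal. On the other hand, choose $f_j\in\cC$ within $1/j$ of the supremum. Then $j\|f_j\|_\infty$ is bounded, so $(f_j)$ is null, and $\liminf\int\nabla f_j\cdot d\tau\ge q(\tau)$. This gives $q(\tau)\le\operatorname{dist}(\tau,\cT)$. Thus $q(\tau)=\operatorname{dist}(\tau,\cT)$, and normal currents are dense in $\cT$.

b) For each dyadic cube $B$, the quantity $\int_B|\Pi(\mu,x)w|\,\mu(dx)=q(w\1_B\mu)$ is Borel in $\mu$. Differentiation along dyadic cubes gives a Borel version of $|\Pi(\mu,x)w|$, and we polarize.

c) The set of $\nabla f$ with $f\in C^1_c$, $|\nabla f|\le1$, $\|f\|_\infty<1/k$ is convex. If $\Pi w$ were not in its closure in $L^2(\mu)$, there would be $\tau\in L^2(\mu;\R^d)$ with
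\[\sup_f\int\nabla f\cdot\tau\,d\mu<\int\Pi w\cdot\tau\,d\mu\le q(\tau\mu),\]
by \eqref{dist}. This contradicts the existence of the above sequence $(f_j)$. We may therefore take for $f_k^w(\mu,\cdot)$ the first $f\in\cC$ such that $\|f\|_\infty<1/k$ and $\int|\nabla f-\Pi w|\,d\mu<2^{-k}$.

d) Let $\mu'$ be this restriction and $(e_i)$ the canonical basis. Choose normal currents $\tau_i$ within $\epsilon$ of $e_i\mu'$, and let $g_i\mu'$ be their absolutely continuous parts with respect to $\mu'$. Outside a set of $\mu'$-measure at most $d\epsilon$ we have $\sum_i|g_i-e_i|<1$, so the $g_i$ are linearly independent. The theorem of De Philippis and Rindler, applied off this set for each $\epsilon$, gives $\mu'\ll\lambda^d$. Conversely, $ge_i\lambda^d$ is normal for $g\in C^1_c$, so by a) we have $\Pi=0$ on the absolutely continuous part.
\end{proof}

Let $(E,m)$ be a $\sigma$-finite measure space and $F:E\to\R^d$ a measurable map. We put $V_F=V(F_*m_0,F)$, where $m_0$ is any finite measure equivalent to $m$.

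\begin{Le}\label{weak}
Let $Y\in L^2(m;\R^d)$. Then $Y\in V_F$ a.e. if and only if $\nabla f_k(F)\cdot Y\to0$ weakly in $L^2(m)$ for every null sequence.
\end{Le}

\begin{proof}
Let $Y\in V_F$ and $G\in L^2(m)$. The density of $F_*(GYm)$ with respect to $F_*m_0$ is the conditional mean of $GY\,dm/dm_0$ given $F$. It lies in $V(F_*m_0,\cdot)$, so $F_*(GYm)\in\cT$. For the converse, use the sequences of Lemma \ref{tang} c).
\end{proof}

Besides Lemma \ref{tang} d), we shall use three ways of finding tangent directions.

(i) If $g$ is a linear map, then $gV_F\subset V_{gF}$, because $(f_k\circ g)$ is null when $(f_k)$ is.

(ii) If $E$ is an interval, $m\ll dr$ and $F$ is Lipschitz, then $F'\in V_F$, because $(f_k\circ F)'\to0$ weakly.

(iii) Let $(U,\nu,\bd,\gamma)$ be a local Dirichlet structure with carr\'e du champ. It has a gradient $\flat:\bd\to L^2(\nu\times\rho)$, for an auxiliary probability space $(R,\rho)$, which obeys the chain rule and satisfies $\int(f^\flat)^2d\rho=\gamma[f]$ (see \cite{BH,BD09}). If $F\in\bd^d$ and $(f_k)$ is null, then $f_k(F)-f_k(0)$ is bounded in $\bd$ and tends to $0$ in $L^2(\nu)$, hence weakly in $\bd$. Thus $F^\flat\in V_F$, and the range of $\gamma[F]$ is contained in $V_F$ (compare \cite{EM}).

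\subsection{The equation and its hypotheses}

The coefficients $c:[0,T]\times\R^d\times U\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times n}$ of \eqref{eq} are Borel. Put $\psi(r)=r\wedge r^2$.

\medskip\noindent\underline{Assumption (L)}. There is a constant $L$ such that, for all $s$ and all $x\neq y$,
\[\int_U\psi\Big(\frac{|c(s,x,u)-c(s,y,u)|}{|x-y|}\Big)\nu(du)\le L,\qquad|\sigma(s,x)-\sigma(s,y)|\le L|x-y|,\]
\[\int_U\psi(|c(s,0,u)|)\,\nu(du)+|\sigma(s,0)|\le L .\]

\noindent\underline{Assumption (L2)}. The same holds with $r^2$ in place of $\psi(r)$.

\medskip
Assumption (L2) consists of It\^o's classical conditions. It implies (L), and it is implied by the bounds on $D_xc$, $c(\cdot,0,\cdot)$ and $D_x\sigma$ assumed in \cite{BD11} when $\sigma(\cdot,0)$ is bounded.

We set $V(s,x,u)=V_{c(s,x,\cdot)}(u)$ and we denote by $P(s,x,u)$ the orthogonal projection on this space. It is Borel by Lemma \ref{tang} b). Let $a(s,x)$ be the matrix of the first $n'$ columns of $\sigma(s,x)$. The set of \emph{nondegenerate points} is
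\[\cG=\Big\{(s,x):\ \int_U|P(s,x,u)v|^2\,\nu(du)=\infty\ \mbox{ for all }v\ne0\mbox{ with }a(s,x)^*v=0\Big\}.\]
It depends on $c$ only through the jump kernel $c(s,x,\cdot)_*\nu$. It contains every point at which the absolutely continuous part of this kernel has infinite mass.

\subsection{Preliminary results on the flow}

The letter $C$ denotes constants depending only on $d,n,T,L,C_Z$ and $x_0$.

\begin{Pro}\label{flow}
Under {\rm(L)}, equation \eqref{eq} has a unique solution. It satisfies $\E\sup_t|X_t|\le C$ and $\E\sup_{s\le r\le t}|X_r-X_s|\le C\sqrt{t-s}$. If $X^x$ and $X^y$ are the solutions starting at time $s$ from $x\neq y$, then
\begin{equation}\label{shift}
\E\,\psi\Big(\frac{|X^y_t-X^x_t-(y-x)|}{|y-x|}\Big)\le C(t-s).
\end{equation}
\end{Pro}

\begin{proof}
Say that $J=\int H\,d\tN+\int\zeta\,dZ$ is \emph{controlled} by a predictable process $\beta\ge0$ if $\int\psi(|H_r|/\beta_r)\,d\nu\le L$ and $|\zeta_r|\le L\beta_r$, with $H_r=0$ when $\beta_r=0$. Let $J''$ be the integral of $H\1_{\{|H|>\beta\}}$ and $J'=J-J''$. For every stopping time $S\le T$,
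\begin{equation}\label{split}
\E|J'_S|^2\le C\,\E\int_0^S\beta_r^2\,dr,\qquad \E\sup_{r\le S}|J''_r|\le C\,\E\int_0^S\beta_r\,dr .
\end{equation}
By Lenglart's inequality, $\E\sup_{r\le S}|J'_r|\le C\,\E(\int_0^S\beta_r^2dr)^{1/2}$. Hence, on an interval of length $h\le1$ starting at a stopping time $S$,
\begin{equation}\label{contr}
\E\sup_{S\le r\le S+h}|J_r-J_S|\le C\sqrt h\;\E\sup_{S< r\le S+h}\beta_r .
\end{equation}
The same holds conditionally on the past at $S$.

The difference of the right-hand sides of \eqref{eq}, computed along two processes $X$ and $\hat X$, is controlled by $|X_--\hat X_-|$. The integral with coefficients frozen at $x=0$ is controlled by $1$. For small $h$, Picard's map is therefore a contraction for the norm $\E\sup|\cdot|$. This gives existence, uniqueness (after localization) and the first two bounds. It also shows that the distance between two solutions at time $t\ge S$ has conditional mean at most $C$ times their distance at time $S$.

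Put $\Delta_r=(X^y_r-X^x_r-(y-x))/|y-x|$ and $S=\inf\{r\ge s:|\Delta_r|>1\}$. Up to $S$, the process $\Delta$ is controlled by $2$. Since $\psi(b+b')\le4b^2+2b'$, \eqref{split} gives $\E\psi(|\Delta_{t\wedge S}|)\le C(t-s)$. On $\{S\le t\}$ we have $|\Delta_S|\ge1$. There, the conditional mean of $\psi(|\Delta_t|)\le|\Delta_t|$ given the past at $S$ is at most $1+C(1+|\Delta_S|)\le C\psi(|\Delta_S|)$. This proves \eqref{shift}.
\end{proof}

Fix $s$. Let $\theta$ consist of $Z'$, of the restriction of $N$ to $]s,T]$, and of the increments of $W$ after $s$. Let $Q$ be the conditional law of $\theta$ given $\cA_s$. It depends only on the past of $Z'$. Almost surely, the noise satisfies under $Q$ the assumptions of Section 2.1 on $[s,T]$, with the same constant. To see this, multiply $\zeta$ by indicators of sets of $\cA_s$ and test \eqref{Z} on a countable dense family of elementary integrands.

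Let $\Phi_{s,r}(y)=\Phi_{s,r}(y,\theta)$ be a measurable version of the solution under $Q$ starting from $y$ at time $s$. It satisfies \eqref{shift}, and $X_r=\Phi_{s,r}(X_s)$ by uniqueness.

The operator $\crea_{(\alpha,u)}$ commutes with stochastic integration, apart from the jump that it adds at time $\alpha$. This is clear for elementary integrands and extends by \eqref{mecke}. By uniqueness again, $\PP\times d\alpha\times\nu$-a.e.,
\begin{equation}\label{lent}
\crea_{(\alpha,u)}X_r=\Phi_{\alpha,r}(\xi_\alpha(u))\quad(r\ge\alpha),\qquad \xi_\alpha(u)=X_\alpha+c(\alpha,X_\alpha,u).
\end{equation}

Finally, let $\mu_t$ be the conditional law of $X_t$ given $Z'$. It depends only on $Z'$ up to time $t$. We put
\[\Pi_t=\Pi(\mu_t,X_t).\]
This projection is $\cA_t$-measurable. By Lemma \ref{tang}, $X_t$ has a density on $\{\Pi_t=0\}$, and for $|w|\le1$,
\begin{equation}\label{conv}
\nabla f_k^w(\mu_t,X_t)\to\Pi_tw\quad\mbox{a.s.}
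\end{equation}
By \eqref{mecke}, this convergence persists when a particle is added.

\subsection{Obtaining the density by lending a particle}

\begin{Th}\label{main}
Assume {\rm(L)} and let $t\in\,]0,T]$. Then $X_t$ has a density on the event
\[\Big\{\limsup_{\delta\downarrow0}\frac1\delta\int_{t-\delta}^t\1_\cG(s,X_s)\,ds>0\Big\}.\]
In particular, if every point is nondegenerate, the law of $X_t$ is absolutely continuous for every $t>0$.
\end{Th}

The following lemma replaces the derivative of the flow.

\begin{Le}\label{transport}
Let $(\Theta,Q)$ be a probability space, $\epsilon>0$, and $\Phi:\R^d\times\Theta\to\R^d$ a measurable map such that
\[\E_Q\,\psi\Big(\frac{|\Phi(y)-\Phi(x)-(y-x)|}{|y-x|}\Big)\le\epsilon\qquad(x\ne y).\]
Let $\mu$ be a finite measure on $\R^d$ and $\hat\mu$ a random finite measure defined on $\Theta$. Put $\hat\Pi(x)=\Pi(\hat\mu,\Phi(x))$. Suppose that, for every rational $w$ with $|w|\le1$,
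\[\nabla f_k^w(\hat\mu,\Phi(x))\to\hat\Pi(x)w\qquad\mu\times Q\mbox{-a.e.}\]
Then, for $\mu$-almost every $x$,
\[\E_Q\tr\big[\hat\Pi(x)(I-\Pi(\mu,x))\big]\le3d\epsilon .\]
\end{Le}

\begin{proof}
Fix $w$, write $f_k=f_k^w(\hat\mu,\cdot)$, and put
\[g_k(x)=\E_Qf_k(\Phi(x)),\quad b_k(x)=\E_Q\nabla f_k(\Phi(x)),\quad n_k(x)=\|\nabla f_k(\Phi(x))\|_{L^2(Q)}.\]
Since $\Phi$ is continuous in probability, $b_k$ and $n_k$ are continuous. Write $\Phi(y)-\Phi(x)=y-x+|y-x|\Delta$, and let $M$ be the mean of $\nabla f_k$ on the segment $[\Phi(x),\Phi(y)]$. Then $|M|\le1$, and splitting according to whether $|\Delta|\le1$ gives
\[|g_k(y)-g_k(x)-\E_QM\cdot(y-x)|\le|y-x|\,\E_Q|M||\Delta|\le|y-x|\big(\sqrt\epsilon\,\|M\|_{L^2(Q)}+\epsilon\big).\]
So the $g_k$ are uniformly Lipschitz. As $y\to x$ we have $M\to\nabla f_k(\Phi(x))$ in $L^2(Q)$, hence $|\nabla g_k-b_k|\le\sqrt\epsilon\,n_k+\epsilon$ $\lambda^d$-a.e. By continuity of $b_k$ and $n_k$, a fine enough mollification $\tilde g_k$ of $g_k$ satisfies
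\[|\nabla\tilde g_k(x)-b_k(x)|\le\sqrt\epsilon\,n_k(x)+\epsilon+1/k\qquad\mbox{for all }|x|\le k .\]
Moreover $(\tilde g_k)$ is a null sequence.

Let $H(x)=\E_Q\hat\Pi(x)$. For $\mu$-almost every $x$, $b_k\to Hw$ and $n_k^2\to w\cdot Hw$. If $\tau$ is a bounded field with values in $V(\mu,\cdot)$, then $\int\nabla\tilde g_k\cdot\tau\,d\mu\to0$. Dominated convergence gives
\[\int\tau\cdot Hw\,d\mu\le\int|\tau|\big(\sqrt{\epsilon\,w\cdot Hw}+\epsilon\big)d\mu .\]
As $\tau$ is arbitrary, for $\mu$-almost every $x$ we have
\[v\cdot H(x)w\le\sqrt{\epsilon\,w\cdot H(x)w}+\epsilon\]
for all unit vectors $v\in V(\mu,x)$ and all rational $w$ in the unit ball. By continuity this holds for all $w$ in the ball. Taking $w=v$ we get $v\cdot H(x)v\le3\epsilon$. It remains to sum over an orthonormal basis of $V(\mu,x)$.
\end{proof}

We now compare $\Pi_t$ with the directions coming from the past, from the jumps and from the Brownian motion.

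\begin{Pro}\label{three}
Let $0\le s<t\le T$, $h=t-s$, $\nu(U')<\infty$ and $\bar a=\frac1h\int_s^ta(r,X_s)\,dr$. Then
\begin{gather}
\E\tr[\Pi_t(I-\Pi_s)]\le Ch,\label{past}\\
\E\int_{]s,t]\times U'}|\Pi_tP(\alpha,X_{\alpha-},u)|^2\,N(d\alpha,du)\le C\nu(U')h^2,\label{jump}\\
\E\frac{|\Pi_t\bar a|^2}{1+|\bar a|}\le C\sqrt h.\label{brown}
\end{gather}
\end{Pro}

\begin{proof}
Given the past of $Z'$ at time $s$, the pair $(X_s,\theta)$ has law $\mu_s\times Q$. By \eqref{shift} and \eqref{conv}, Lemma \ref{transport} applies with $\Phi=\Phi_{s,t}$, $\mu=\mu_s$, $\hat\mu=\mu_t$ and $\epsilon=Ch$. This gives \eqref{past}.

For \eqref{jump} we lend a particle at a time $\alpha\in\,]s,t]$ and condition on $\cA_\alpha$. By \eqref{lent} and \eqref{conv}, for almost every $\alpha$ the lemma applies almost surely with $\Phi=\Phi_{\alpha,t}$, $\mu=(\xi_\alpha)_*\nu_0$ and $\hat\mu=\mu_t$. Tangent spaces are invariant under translation, so $I-\Pi(\mu,\xi_\alpha(u))=P(\alpha,X_\alpha,u)$ $\nu$-a.e. For two projections we have $|\Pi P|^2=\tr(\Pi P)$. Hence
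\[\E\big|(\crea_{(\alpha,u)}\Pi_t)P(\alpha,X_{\alpha-},u)\big|^2\le Ch\qquad d\alpha\times\nu\mbox{-a.e.}\]
We integrate and take the particle back by \eqref{mecke}.

For \eqref{brown} we may suppose $h$ small. Let $e$ be a unit vector of $\R^{n'}$ and $0<\eta\le1$. Let $X^\eta$ be the solution obtained by replacing $W_r$ with $W_r+\eta e\,(r\wedge t-s)^+$. It solves \eqref{eq} with an additional drift, and satisfies the bounds of Proposition \ref{flow} uniformly in $\eta$. On $[s,t]$, the process $D=(X^\eta-X)/\eta$ is the sum of $\int_s^\cdot a(r,X_r^\eta)e\,dr$ and of an integral controlled by $|D_-|$. By \eqref{contr} we get first $\E\sup_{[s,t]}|D|\le Ch$, and then
\[\E|D_t-h\bar ae|\le Ch^{3/2}.\]
Let $G$ be $\cA_s$-measurable with $|G|\le1$, and let $f_k=f_k^w(\mu_t,\cdot)$. By the Cameron--Martin formula,
\[\big|\E\,G\big(f_k(X_t^\eta)-f_k(X_t)\big)\big|\le\eta\sqrt h/k .\]
Divide by $\eta$, use the mean value formula and let $\eta\to0$. We obtain
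\[h\,|\E\,G\,\nabla f_k(X_t)\cdot\bar ae|\le\sqrt h/k+Ch^{3/2}.\]
Letting $k\to\infty$ gives $|\E\,G\,w\cdot\Pi_t\bar ae|\le C\sqrt h$. We take $w=e_i$, $e=e_j$, $G=\bar a_{ij}/(1+|\bar a|)$ and sum over $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_i=ih$ be a regular subdivision of $[0,T]$, and put $[r]=t_i$ for $r\in\,]t_i,t_{i+1}]$.

\emph{Step 1: the total rotation of the tangent spaces is bounded.} Put $R_i=|\Pi_{t_i}(I-\Pi_{t_{i+1}})|^2$. Then
\[R_i=\tr\Pi_{t_i}-\tr\Pi_{t_{i+1}}+\tr[\Pi_{t_{i+1}}(I-\Pi_{t_i})].\]
The first two terms telescope, so \eqref{past} gives
\begin{equation}\label{rot}
\sum_i\E R_i\le C_0:=d+CT .
\end{equation}

\emph{Step 2: the jumps.} Let $U_k\uparrow U$ with $\nu(U_k)<\infty$. For every projection $P$,
\[|\Pi_{t_i}P|^2\le\min\big(d,\ 2R_i+2|\Pi_{t_{i+1}}P|^2\big).\]
Let $N_i=N(]t_i,t_{i+1}]\times U_k)$. Using the second bound when $N_i=1$ and the first when $N_i\ge2$, we find
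\[\int_{]t_i,t_{i+1}]\times U_k}|\Pi_{t_i}P|^2dN\le2R_i+2\int_{]t_i,t_{i+1}]\times U_k}|\Pi_{t_{i+1}}P|^2dN+dN_i(N_i-1),\]
where $P=P(\alpha,X_{\alpha-},u)$. The integrand on the left is predictable. By \eqref{jump} and \eqref{rot}, for fixed $k$,
\begin{equation}\label{key}
\E\int_0^T\!\!\int_{U_k}|\Pi_{[r]}P(r,X_r,u)|^2\,\nu(du)\,dr\le2C_0+O(h).
\end{equation}

\emph{Step 3: the Brownian motion.} Regard the matrices $\bar a$, $\Pi_{t_{i+1}}$ and $R_i$ attached to the intervals of the subdivision as step functions of $r$. As $h\to0$, $\bar a\to a(r,X_r)$ in $L^1(dr\times\PP)$, by Proposition \ref{flow} and the convergence of averages of an integrable function. By \eqref{brown} and \eqref{rot}, $\Pi_{t_{i+1}}\bar a$ and $R_i$ tend to $0$ in $dr\times\PP$-measure. Since $|\Pi_{t_i}\bar a|\le|\Pi_{t_{i+1}}\bar a|+\sqrt{R_i}\,|\bar a|$, it follows that $\Pi_{[r]}a(r,X_r)\to0$ in measure.

\emph{Step 4: conclusion.} Let $\lambda_k(s,x)$ be the least eigenvalue of
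\[k\,aa^*(s,x)+\int_{U_k}P(s,x,u)\,\nu(du).\]
By Dini's theorem on the unit sphere, $\cG=\{\lambda_k\uparrow\infty\}$. In particular $\cG$ is Borel. If $\Pi_{[r]}\ne0$, then
\[\lambda_k(r,X_r)\le k|\Pi_{[r]}a(r,X_r)|^2+\int_{U_k}|\Pi_{[r]}P(r,X_r,u)|^2\,\nu(du).\]
Let $B_h=\{(r,\omega):\Pi_{[r]}\neq0,\ (r,X_r)\in\cG\}$. For every $\lambda>0$, Step 3 and \eqref{key} give
\[\limsup_{h\to0}\,(dr\times\PP)(B_h)\le(dr\times\PP)\{(r,X_r)\in\cG,\ \lambda_k(r,X_r)<2\lambda\}+2C_0/\lambda .\]
Letting $k\to\infty$ and then $\lambda\to\infty$, we obtain
\begin{equation}\label{ae}
\lim_{h\to0}\,(dr\times\PP)(B_h)=0 .
\end{equation}

For $r\le t$, \eqref{past} gives $\PP(\Pi_t\ne0,\ \Pi_{[r]}=0)\le C(t-[r])$. Integrating over $[t-\delta,t]$ and using \eqref{ae}, we get
\[\E\Big[\1_{\{\Pi_t\ne0\}}\frac1\delta\int_{t-\delta}^t\1_\cG(r,X_r)\,dr\Big]\le C\delta .\]
This is summable along $\delta=2^{-j}$. So on $\{\Pi_t\neq0\}$ the averages tend almost surely to $0$ along this sequence, hence as $\delta\downarrow0$. Therefore $\Pi_t=0$ a.s. on the event of the theorem.
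\end{proof}

\noindent{\it Remark.} The theorem remains true if (L) holds only for $x,y$ in bounded sets and the solution does not explode. It suffices to compose the coefficients with the projection on a large ball.

\subsection{The Malliavin matrix under It\^o's conditions}

In this section we assume (L2). By Gronwall's lemma, $X_t$ is square integrable and $y\mapsto\Phi_{s,r}(y)$ is Lipschitz with values in $L^2(Q)$, uniformly in $s$ and $r$.

The map $x\mapsto c(s,x,\cdot)\in L^2(\nu)$ need not be differentiable on a set which carries the law of $X_s$, so we first choose a substitute for its derivative. Mollify $c$ and $\sigma$ in $x$. The derivatives of the mollifications are bounded, with values in a Hilbert space. By weak compactness and Mazur's lemma, there are convex combinations $(c_k,\sigma_k)$ of mollifications at scales at most $1/k$ such that
\[D_xc_k(s,x,\cdot)\to A(s,x,\cdot)\ \mbox{ in }L^2(\nu),\qquad D_x\sigma_{k,\cdot j}(s,x)\to B_j(s,x)\quad(1\le j\le n),\]
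for all $(s,x)$ outside a Borel set $\cN$ which is negligible for $ds\,\PP(X_s\in dx)$. We set $A=B_j=0$ on $\cN$ and fix such a choice. Then $\int|A|^2d\nu$ and the $B_j$ are bounded. When the coefficients are $C^1$ in $x$, the limits are their usual derivatives. Put
\begin{equation}\label{K}
\begin{gathered}
\Sigma_t=\int_0^t\!\!\int_UA(r,X_{r-},u)\,\tN(dr,du)+\sum_j\int_0^tB_j(r,X_{r-})\,dZ^j_r,\\
K_{t,s}=I+\int_{]s,t]}d\Sigma_r\,K_{r-,s}.
\end{gathered}
\end{equation}
There are only finitely many times at which $I+\Delta\Sigma$ is singular, and between them the stochastic exponential is invertible. Hence $K_{t,s}$ can be defined simultaneously for all $s\le t$, and it is invertible if there is no such time in $]s,t]$.

When $U$ carries a local Dirichlet structure $(\bd,\gamma)$ with form $e=\frac12\int\gamma\,d\nu$, we denote by $(\bbD,\Gamma)$ the structure on the Poisson space considered in \cite{BD09,BD11}, with $Z$ as a parameter. Its semigroup is the second quantization of the bottom one \cite{Su}, and this definition needs none of (H0)--(H3). If $F\in L^2(\PP)$ and $\crea F-F\in L^2(\PP\times d\alpha;\bd)$, then $F\in\bbD$ and
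\begin{equation}\label{LPF}
\Gamma[F]=\int\anni\gamma[\crea F-F]\,dN .
\end{equation}
Indeed, if $F=\sum I_p(f_p)$ is the chaos expansion, then $\crea_{(\alpha,u)}F-F=\sum pI_{p-1}(f_p((\alpha,u),\cdot))$ (see \cite{LP}). By orthogonality, the energy $\sum p\,p!\,e(f_p)$, where $e$ acts on the first variable and the others are integrated, equals $\E\int e(\crea F-F)\,d\alpha$. Formula \eqref{mecke} and the Leibniz rule for $\gamma$ then identify the carr\'e du champ.

\begin{Th}\label{OCC}
Assume {\rm(L2)} and let $t\in\,]0,T]$.
\begin{enumerate}
\item[a)] For each $s<t$, we have $\Pi_tK_{t,s}(I-\Pi_s)=0$ a.s. Almost surely, $\Pi_tK_{t,\alpha}P(\alpha,X_{\alpha-},u)=0$ at every point $(\alpha,u)$ of $N$ with $\alpha\le t$. In particular, $X_t$ has a density on the event that the subspaces
\[K_{t,\alpha}V(\alpha,X_{\alpha-},u),\qquad(\alpha,u)\mbox{ a point of }N,\ \alpha\le t,\]
span $\R^d$.
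\item[b)] Let $(\bd,\gamma)$ be any local Dirichlet structure with carr\'e du champ on $(U,\nu)$. Suppose that $c(s,x,\cdot)\in\bd^d$ for all $(s,x)$ and that $\E\int_0^T\sum_ie(c_i(s,X_s,\cdot))\,ds<\infty$. Then $X_t\in\bbD^d$,
\begin{equation}\label{formula}
\Gamma[X_t]=\int_0^t\!\!\int_UK_{t,s}\,\gamma[c(s,X_{s-},\cdot)](u)\,K_{t,s}^*\,N(ds,du),
\end{equation}
and $X_t$ has a density on $\{\det\Gamma[X_t]>0\}$.
\end{enumerate}
\end{Th}

Under the hypotheses of \cite{BD11} we have $K_{t,s}=K_tK_s^{-1}$, and \eqref{formula} is \eqref{BD}.

The proof uses the fact that a tangent field differentiates Lipschitz maps, in the manner of Weaver's derivations \cite{W}. For maps from $\R^d$ to a separable Hilbert space $\cH$, write $g_k\Rightarrow g$ if $g_k\to g$ uniformly with bounded Lipschitz constants.

\begin{Le}\label{der}
Let $(E,m)$ be $\sigma$-finite, $F:E\to\R^d$ measurable, and $Y\in L^2(m;\R^d)$ with $Y\in V_F$ a.e. There is a linear map $\partial$ from the Lipschitz maps $g:\R^d\to\cH$ into $L^2(m;\cH)$ with the following properties.
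\begin{enumerate}
\item[a)] If $g$ is $C^1$, then $\partial g=Dg(F)Y$. If $g_k\Rightarrow g$, then $\partial g_k\to\partial g$ weakly. The map $\partial$ commutes with bounded linear operators between Hilbert spaces.
\item[b)] Let $\cH=L^2(Q';\R^d)$ for a finite measure $Q'$. Let $f(\theta,y)$ be measurable with values in a separable Hilbert space, $C^1$ in $y$ with uniformly bounded derivative, and such that $f(\cdot,0)$ is square integrable. Then $\partial[f(\cdot,g)]=D_yf(\cdot,g(F))\,\partial g$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $g_k$ be $C^1$ with $g_k\Rightarrow0$. Then $Dg_k(F)Y$ is bounded in $L^2(m;\cH)$, and $(\langle\phi,g_k\rangle)$ is a null sequence for every $\phi\in\cH$. By Lemma \ref{weak}, $Dg_k(F)Y\to0$ weakly. Consequently, if $g_k$ is $C^1$ and $g_k\Rightarrow g$, the sequence $Dg_k(F)Y$ has a weak limit $\partial g$ which depends only on $g$. Mollification provides such a sequence for every $g$. For a general sequence $g_k\Rightarrow g$ and a given test element, we replace each $g_k$ by a fine enough mollification. This proves a).

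Assertion b) is the usual chain rule when $g$ is $C^1$. It passes to the limit along mollifications $g_k$, since $D_yf(\cdot,g_k(F))$ converges boundedly in measure while $\partial g_k$ converges weakly.
\end{proof}

\begin{Le}\label{lin}
Fix $s\le t$ and $Q$, and let $(E,m)$, $F$, $Y$ be as in Lemma \ref{der}. Suppose that $(r,\Phi_{s,r}(F))\notin\cN$ almost everywhere for $dr\times m\times Q$. Let $\hat K_r$ be the matrix $K_{r,s}$ of \eqref{K} computed along $\Phi_{s,\cdot}(F)$ in place of $X$. Then $\partial\Phi_{s,t}=\hat K_tY$.
\end{Le}

\begin{proof}
Regard $g:y\mapsto(\Phi_{s,r-}(y))_{s<r\le T}$ as a Lipschitz map into the space of predictable processes which are square integrable for $dr\times Q$. Write $\partial g=(Y_r)_r$. By Lemma \ref{der} b),
\[\partial[c_k(r,g_r,\cdot)]=D_xc_k(r,\Phi_{s,r-}(F),\cdot)\,Y_r .\]
Since $c_k(r,g_r,\cdot)\Rightarrow c(r,g_r,\cdot)$, the left side converges weakly to $\partial[c(r,g_r,\cdot)]$. By the hypothesis and dominated convergence, the right side converges to $A(r,\Phi_{s,r-}(F),\cdot)Y_r$. The same argument applies to $\sigma$.

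Stochastic integration is a bounded operator, by \eqref{Z}. We may therefore apply $\partial$ to the equation of $\Phi_{s,t'}$, for any $t'\in[s,T]$, and get
\[\partial\Phi_{s,t'}=Y+\int_s^{t'}\!\!\int_UA(r,\Phi_{s,r-}(F),u)Y_r\,\tN(dr,du)+\sum_j\int_s^{t'}B_j(r,\Phi_{s,r-}(F))Y_r\,dZ_r^j .\]
Since $\partial$ commutes with integration in time, $Y_r=\partial\Phi_{s,r}$ for almost every $r$. So the right side solves the linear equation satisfied by $\hat KY$, whose solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OCC}]
a) We apply Lemma \ref{lin} in two situations.
\begin{itemize}
\item At time $s$, given the past of $Z'$, with $(E,m)=(\R^d,\mu_s)$, $F(x)=x$ and $Y=(I-\Pi(\mu_s,\cdot))e_i$. Then $\Phi_{s,r}(F)$ represents $X_r$, and $\hat K_t$ represents $K_{t,s}$.
\item At time $\alpha$, given $\cA_\alpha$, with $(E,m)=(U,\nu_0)$, $F=\xi_\alpha$ and $Y=P(\alpha,X_\alpha,\cdot)e_i$. Then $\Phi_{\alpha,r}(F)=\crea X_r$ and $\hat K_t=\crea K_{t,\alpha}$.
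\end{itemize}
Almost surely $(r,X_r)\notin\cN$ for almost every $r$. By \eqref{mecke}, the hypothesis of the lemma thus holds in both cases, for almost every $\alpha$ in the second.

We write $s$ for the starting time in either case. As maps into $L^2(Q)$, $f_k^w(\mu_t,\Phi_{s,t}(\cdot))\Rightarrow0$. By Lemmas \ref{der} and \ref{lin},
\[\nabla f_k^w(\mu_t,\Phi_{s,t}(F))\cdot\hat K_tY\to0\quad\mbox{weakly.}\]
By \eqref{conv} the gradients converge almost everywhere, so $\Pi(\mu_t,\Phi_{s,t}(F))\hat K_tY=0$. In the first case this is the first assertion. In the second we take the particle back by \eqref{mecke}. If the subspaces span $\R^d$, then $\Pi_t=0$.

b) Condition on $\cA_\alpha$ and take $(E,m)=(U\times R,\nu\times\rho)$, $F=\xi_\alpha$ and $Y=c(\alpha,X_\alpha,\cdot)^\flat$. This field is tangent by (iii) of Section 2.2. Let $g_k$ be mollifications of $\Phi_{\alpha,t}:\R^d\to\cH=L^2(Q;\R^d)$, and let $\phi\in\cH$. The function $\langle\phi,g_k(\xi_\alpha)-g_k(X_\alpha)\rangle$ belongs to $\bd$ and has gradient $\langle\phi,\partial g_k\rangle$. It converges in $L^2(\nu)$, being dominated by a multiple of $|c(\alpha,X_\alpha,\cdot)|$, and its gradient converges weakly. Since the form is closed, $\langle\phi,\Phi_{\alpha,t}(\xi_\alpha)-\Phi_{\alpha,t}(X_\alpha)\rangle$ belongs to $\bd$ and has gradient $\langle\phi,\partial\Phi_{\alpha,t}\rangle$.

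Summing over an orthonormal basis of $\cH$ and using Lemma \ref{lin}, we find that $\crea X_t-X_t\in L^2(Q;\bd^d)$, with
\[(\crea X_t-X_t)^\flat=(\crea K_{t,\alpha})\,c(\alpha,X_\alpha,\cdot)^\flat .\]
Its norm is at most $C\|c(\alpha,X_\alpha,\cdot)\|_{\bd^d}$, which is square integrable for $\PP\times d\alpha$. Hence $X_t\in\bbD^d$, and \eqref{LPF} gives \eqref{formula}. By (iii), the range of $\Gamma[X_t]$ is contained in the span considered in a).
\end{proof}

\section{Some applications}

\subsection{Nondegeneracy on a part of the space}

\begin{Pro}
Assume {\rm(L2)}. Let $T_t$ be the last time in $]0,t]$ at which $I+\Delta\Sigma$ is singular, with $T_t=0$ if there is none. Then $X_t$ has a density on the event $\{\int_{T_t}^t\1_\cG(s,X_s)\,ds>0\}$.
\end{Pro}

\begin{proof}
For $T_t\le s<t$ the matrix $K_{t,s}$ is invertible. By Theorem \ref{OCC} a), on $\{\Pi_t\ne0\}$ we have $\Pi_{[r]}\neq0$ for $T_t+h<r\le t$. Letting $h\to0$ in \eqref{ae}, we get $\E[\1_{\{\Pi_t\ne0\}}\int_{T_t}^t\1_\cG(r,X_r)\,dr]=0$.
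\end{proof}

In the ``regular case'' of \cite{BD11} we have $T_t=0$, and $\cG$ contains a neighbourhood of $(0,x_0)$ by (iii) of Section 2.2. That result is therefore a particular case.

\subsection{Equations driven by a L\'evy process}

Let $Y$ be a L\'evy process in $\R^p$ with L\'evy measure $\nu$, and let $P_\nu(z)$ be the projection on $V(\nu_0,z)$. Consider
\[dX_t=g(t,X_{t-})\,dY_t+b(t,X_t)\,dt,\]
where $g$ and $b$ are Borel, Lipschitz in $x$ uniformly in $t$, and bounded at $x=0$.

\begin{Pro}\label{levy}
Suppose that $g(t,x)$ has rank $d$ everywhere, and that $\int|P_\nu(z)v|^2\nu(dz)=\infty$ for every $v\neq0$ in the kernel of the Gaussian covariance of $Y$. Then $X_t$ has a density for every $t>0$.
\end{Pro}

\begin{proof}
Removing the jumps larger than a constant changes the solution only on an event of small probability, and does not affect the hypothesis. We may thus assume (L2), with $c(s,x,z)=g(s,x)z$. By (i) of Section 2.2, $|P(s,x,z)v|\ge|P_\nu(z)g(s,x)^*v|/|g(s,x)|$. As $g(s,x)^*$ is injective, every point is nondegenerate.
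\end{proof}

The hypothesis on $Y$ holds in each of the following cases, by Lemma \ref{tang} d) and (ii) of Section 2.2.
\begin{itemize}
\item The absolutely continuous part of $\nu$ has infinite mass.
\item The coordinates of $Y$ are independent, and the L\'evy measure of each has an absolutely continuous part of infinite mass.
\item $\nu$ is the image of a L\'evy measure $\ell(r)\,dr$ on $]0,1[$ by $r\mapsto(r,r^{1+\beta})$, where $0<\beta<1$ and $\int r^{2\beta}\ell(r)\,dr=\infty$.
\end{itemize}
After freezing the law in the coefficient, the proposition also applies to the McKean--Vlasov equations of \cite{JMW}. In this case a density is obtained in \cite{BD11} for a $C^1$ coefficient with invertible jumps.

\subsection{Position-dependent rates of jump}

We prove the statement made in the introduction about \eqref{gen}. Take Lebesgue measure on $U=\R^d\times\,]0,\infty[$, the coefficient $c(x,(z,r))=z\1_{\{r\le\kappa(x,z)\}}$ and the drift $\int z\kappa(x,z)\,dz$. Since $\psi(r)\le r$, \eqref{kappa} implies (L). Away from $0$, the jump kernel is $\kappa(x,z)\,dz$. If its mass is infinite for every $x$, Theorem \ref{main} gives a density.

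If the mass is finite at some $x_0$, then with positive probability $N$ has no point in $]0,t]\times\{r\le\kappa(x_0,z)\}$. On this event the process started from $x_0$ does not move, so its law has an atom.

\subsection{A degenerate equation}

Let $Y$ be a square integrable real L\'evy process whose L\'evy measure has an absolutely continuous part of infinite mass. Let $b$ be Lipschitz with $b'\ne0$ a.e. Then $(Y_t,\int_0^tb(Y_s)\,ds)$ has a density on $\R^2$ for every $t>0$.

Indeed, $Y_s$ has a density, so the derivative chosen in Section 2.6 is $b'$, and
\[K_{t,\alpha}e_1=\Big(1,\int_\alpha^tb'(Y_s)\,ds\Big).\]
The second coordinate is a continuous, non-constant function of $\alpha$. The times of the jumps for which $e_1$ is tangent are dense, so Theorem \ref{OCC} a) applies.

\section{Optimality of the hypotheses}

\subsection{The nondegeneracy condition}

One might hope that $X_t$ has a density as soon as all the L\'evy processes obtained by freezing the coefficients have one. This is false, and the square in \eqref{ND} is the exact threshold.

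\begin{Pro}
Let $\varphi:[0,1]\to\R_+$ be nondecreasing with $\varphi(r)/r^2\to\infty$ as $r\downarrow0$. There is an equation in $\R^2$ satisfying {\rm(L2)}, with $\sigma=0$, such that
\[\int\varphi(|P(x,u)v|)\,\nu(du)=\infty\qquad\mbox{for all $x$ and all unit vectors $v$},\]
all the frozen L\'evy processes have densities, and the law of $X_t$ is singular for every $t$.
\end{Pro}

\begin{proof}
Choose $r_j\downarrow0$ in $]0,1[$ such that $\varphi(r/j)\ge j^2r^2$ for $r\le r_j$. Let $\nu_j$ be the multiple of Lebesgue measure on $[r_j/2,r_j]$ for which $\int r^2d\nu_j=j^{-2}$, and put $\nu=\sum_j\nu_j$. Then $\int r^2d\nu<\infty$, while $\int\varphi(\epsilon r)\,\nu(dr)=\infty$ for every $\epsilon\in\,]0,1]$. Take
\[c(x,r)=(r,\,2x_1r+r^2)=\begin{pmatrix}1&0\\2x_1&1\end{pmatrix}\begin{pmatrix}r\\r^2\end{pmatrix}.\]
By (ii) of Section 2.2, $V(x,r)$ contains $(1,2x_1+2r)$. Hence $|P(x,r)v|\ge\epsilon r$ for small $r$, with $\epsilon>0$ depending on $x$ and $v$, and the integral diverges. For a frozen process we have $K=I$, and two jumps with different values of $r$ give independent directions. Theorem \ref{OCC} a) therefore gives a density.

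However, if $x_0=0$ and $Y_t=\int_0^t\int r\,\tN(ds,dr)$, It\^o's formula gives $X_t=(Y_t,\,Y_t^2-t\int r^2d\nu)$. This point lies on a fixed parabola.
\end{proof}

\subsection{The Lipschitz condition}

\begin{Pro}
Let $\varpi$ be a nondecreasing function on $]0,\infty[$ with $\varpi(r)/r\to\infty$ as $r\downarrow0$. There is a time-homogeneous equation on $\R$, with $\sigma=0$, which has the following properties.
\begin{enumerate}
\item[a)] $c(0,\cdot)\in L^p(\nu)$ and $\|c(x,\cdot)-c(y,\cdot)\|_{L^p(\nu)}\le\varpi(|x-y|)$ for $p=1,2$.
\item[b)] At every point, the jump kernel is absolutely continuous and has infinite mass.
\item[c)] For every starting point there is a unique solution, and its law is singular at every time.
\end{enumerate}
\end{Pro}

\begin{proof}
Choose $\ell_k\in\,]0,1]$, $k\ge1$, such that $\ell_{k+1}\le4^{-k}\ell_k$ and $\varpi(r)\ge(k+2)r$ for $r\le\ell_k$. Let $\chi$ be the function with $\chi(x)=-x$ on $[-\frac14,\frac14]$ and $\chi(x+\frac12)=-\chi(x)$. It is $1$-Lipschitz and bounded by $\frac14$. For every $x$, at least one of the two numbers $x\pm\chi(x)$ belongs to $\frac12\mathbb Z$.

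A jump is described by a type $k\ge1$, a sign $\iota=\pm1$ and a number $r\in[-1,1]$. Each type has rate $1$, and $\iota$ and $r$ are independent and uniform. Put
\[c(x,(k,\iota,r))=\iota\,\ell_k\chi(x/\ell_k)+2^{-k}\ell_kr .\]
Then $|c|\le\ell_k$, the compensator vanishes, and b) is clear. If $\delta=|x-y|$, both norms in a) are at most $\sum_j\delta\wedge\ell_j$. This sum is at most $(k+2)\delta$ if $\ell_{k+1}<\delta\le\ell_k$, and at most $2\ell_1$ if $\delta>\ell_1$. This proves a).

Let $X^k$ be the solution which uses only the types $j\le k$, and let $M_k$ be the number of such jumps before $T$. Let $\Lambda_k$ be the sum of the numbers $\ell_j$ over all jumps of type $j>k$ before $T$. Each jump acts by a $2$-Lipschitz map. So any solution, and any $X^{k'}$ with $k'>k$, stays within $2^{M_k}\Lambda_k$ of $X^k$. Since $\E[2^{M_k}\Lambda_k]\le2Te^{kT}\ell_{k+1}$ is summable, the $X^k$ converge uniformly to the unique solution. Moreover $\E\Lambda_k\le2T4^{-k}\ell_k$, so almost surely $\Lambda_k\le2^{-k}\ell_k$ for large $k$.

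Fix $t>0$ and let $S_k$ be the last time of a jump of type $k$ before $t$, with $S_k=0$ if there is none. Almost surely $S_k<t=\sup_jS_j$ for all $k$. Hence there are infinitely many $k$ such that $S_k>S_j$ for all $j<k$. Given the times and types of all jumps, the sign at time $S_k$ is uniform and independent of the earlier marks. By the conditional Borel--Cantelli lemma, for infinitely many of these $k$ the point $X_{S_k}$ is within $2^{-k}\ell_k$ of $\frac12\ell_k\mathbb Z$. Between $S_k$ and $t$ only types larger than $k$ occur. Thus $X_t$ belongs almost surely to infinitely many of the sets
\[E_k=\{x:\operatorname{dist}(x,\tfrac12\ell_k\mathbb Z)\le2^{1-k}\ell_k\}.\]
In any bounded interval the measure of $E_k$ is $O(2^{-k})$, so $\limsup E_k$ is Lebesgue negligible.
\end{proof}

\section{Comments}

Section 4 shows that neither hypothesis of Theorem \ref{main} can be weakened in its own scale. It does not make \eqref{ND} a necessary condition. A purely atomic L\'evy measure has no tangent direction, and yet it may produce a density, through the abundance of its small jumps \cite{Pi} or through a drift \cite{NS,Ku}. These mechanisms are not covered here.

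The exact transport by the matrices $K_{t,s}$ is proved only under (L2). Under (L) we have only the inequalities of Proposition \ref{three}, which suffice when the equation is nondegenerate near time $t$. Finally, the argument is qualitative and gives no regularity of the density.

\end{document}
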